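# The Dispersion of Lattices: Dependence on the Dimension (The Case of Bounded Root Discriminant)

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

By a box we mean a product $B\subset\mathbb R^n$ of $n$ bounded intervals of positive length, and we write $|B|$ for its volume. The dispersion of a lattice $L\subset\mathbb R^n$ is
$$
\operatorname{disp}(L)=\sup\Big\{\frac{|B|}{\det L}: B\cap L=\emptyset\Big\}.
$$
For $n\ge2$ it is infinite for almost every lattice. It is finite for the lattices attached to totally real number fields, as follows from Skriganov's counting theorem [11] (see Temlyakov [12], Ullrich [13], and also Simmons and Solomon [10]). Our objective is to find out how small it can be when $n$ is large.

For arbitrary point sets the order of growth is known to be polynomial. Bukh and Chao [1] showed that the corresponding normalized quantity lies between $2n/e$ and $8000\,n^2\log n$. Their lower bound, applied in large cubes, gives
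$$
\operatorname{disp}(L)\ge 2n/e
$$
for every lattice, but their construction is not a lattice. Lachmann and Wiart [4], who analyzed planar lattices in detail, suggested that lattices should furnish the asymptotically optimal sets in every dimension. This would require lattices of polynomial dispersion. We know of no upper bound for lattices in the literature that is better than exponential in $n$.

We shall prove that polynomial dispersion occurs, and in a two-sided form.

**Theorem.** *For every positive integer $m$ there is a constant $C$ with the following property. In every dimension $n=m\cdot2^j\ge C$ there is a lattice $L$ of determinant one such that*
$$
\big|\,\#(L\cap B)-|B|\,\big|\le \frac{|B|}{n}\qquad\text{for every box } B \text{ with } |B|\ge n^C .
$$
*In particular, $\operatorname{disp}(L)\le n^C$.*

Thus, in these dimensions, the least dispersion of a lattice is $n^{\Theta(1)}$. Put differently, there is a lattice all of whose images under the diagonal subgroup of $\mathrm{SL}_n(\mathbb R)$ give almost uniform coverings by a cube, of polynomial density.

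[Note: The dimension is restricted only because we need a totally real field of degree $n$ with bounded root discriminant. Any such field will do (Theorem 5.1). We do not settle the lattice problem in the remaining dimensions, for instance when $n$ is a large prime, and we do not determine the best exponent. Corollaries 5.2 and 5.3 hold in all dimensions.]

For a *single* convex body, almost uniform lattice coverings of polynomial density were constructed by Ordentlich, Regev and Weiss [8-(b)], following [8-(a)], and Lund [5] has obtained a quadratic bound. As in those papers, we insert a random lattice between a lattice $\Lambda$ and $p\Lambda$. The use of units to absorb diagonal distortions, and of class field towers to control the constants, is familiar from coding for fading channels (Campello, Ling and Belfiore [2]; Luzzi and Vehkalahti [6]). Fields of small root discriminant are also applied to the dispersion of finite sets in [14].

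The difficulty here is that, even modulo units, $n^{O(n)}$ boxes have to be handled at once. A random subspace must therefore fail on a given box with probability at most $n^{-An}$, for a large constant $A$. We show that the residues of the points in a box form a set with exponentially small Fourier coefficients, for a prime $p$ independent of $n$. We then prove a moment inequality of order proportional to $n$ for such sets. One ingredient of that inequality is the method of increasing chains of Guruswami, Håstad and Kopparty [3].

In §2 the boxes are classified up to units and small perturbations. The set of residues of a box is examined in §3. The moment inequality, Theorem 4.1, occupies §4. In §5 these results are combined to give the main result, Theorem 5.1, and its corollaries.

Throughout, $K$ is a totally real field of degree $n$ and discriminant $D\le\Delta^n$, where $\Delta\ge1$ is fixed. Except in §4, constants depend only on $\Delta$, and $n$ is taken large in terms of $\Delta$.

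## §2. Classification of the Boxes

This section reduces the family of all boxes of a suitable volume to a finite list.

Let $\Lambda\subset\mathbb R^n$ be the image of the ring of integers of $K$ under the $n$ real embeddings. Then $\det\Lambda=\sqrt D$, and the dual lattice $\Lambda^*$ is the image of the inverse different. With $\operatorname{Nm}x=\prod_i|x_i|$, we have
$$
\operatorname{Nm}x\ge1\quad(0\ne x\in\Lambda),\qquad\quad \operatorname{Nm}y\ge \Delta^{-n}\quad(0\ne y\in\Lambda^*).\tag{2.1}
$$
So a box of volume less than $1$ contains at most one point of $\Lambda$. Cutting a box into $\lfloor|B|\rfloor+1$ equal slabs, we find that
$$
\#(\Lambda\cap B)\le2|B|\qquad\text{if }|B|\ge1.\tag{2.2}
$$

Let $p\ge4\sqrt\Delta$ be a prime. It will be fixed in §3, in terms of $\Delta$ alone. Put
$$
V=\Lambda/p\Lambda,\qquad v_0=2(p/3)^n .
$$
Call an open box $B$ *standard* if
$$
(p/3)^n\le|B|\le(p/2)^n,
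$$
and denote by $S(B)$ the image of $\Lambda\cap B$ in $V$. A nonzero element $x$ of $p\Lambda$ has $\operatorname{Nm}x\ge p^n$, so the map $\Lambda\cap B\to S(B)$ is bijective for standard $B$.

**Proposition 2.1.** *There is a family $\mathcal S$ of at most $n^{8n}$ subsets of $V$, each of the form $S(B')$ with $B'$ standard, having the following property. For every box $B$ with $v_0\le|B|\le2v_0$ there are standard boxes $B^-\subset B\subset B^+$ such that*
$$
S(B^\pm)\in\mathcal S,\qquad e^{-7/n^2}|B|\le|B^\pm|\le e^{7/n^2}|B| .
$$

We first normalize the shape. A unit of $K$ acts on $\mathbb R^n$ by coordinatewise multiplication. This action preserves $\Lambda$, volumes, and the class of boxes.

**Lemma 2.2.** *There is a set $\mathcal G\subset\Lambda\setminus\{0\}$ of at most $(2\Delta)^n$ elements, each with $\operatorname{Nm}\alpha\le\sqrt D$, such that the following holds. Every box of volume at least $\sqrt D$ is carried by some unit to a box whose sides $b_i$ satisfy $b_i\ge|\alpha_i|$ for all $i$, for some $\alpha\in\mathcal G$.*

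**Proof.** Let $\mathcal G$ consist of one generator of each nonzero principal ideal of norm at most $\sqrt D$. Then
$$
\#\mathcal G\le D\,\zeta_K(2)\le D\,\zeta(2)^n\le(2\Delta)^n .
$$
Given $B$ with sides $b_i$, put $\lambda=(\sqrt D/|B|)^{1/n}\le1$. By Minkowski's theorem there is a nonzero $\alpha'\in\Lambda$ with $|\alpha'_i|\le\lambda b_i$ for all $i$. Since $\operatorname{Nm}\alpha'\le\sqrt D$, some unit carries $\alpha'$ into $\mathcal G$. Apply the same unit to $B$. ∎

**Proof of Proposition 2.1.** Put $\omega=n^{-3}$. Since $v_0\ge\sqrt D$, we may move $B$ by a unit so that $b_i\ge|\alpha_i|$ with $\alpha\in\mathcal G$. The numbers $\log(b_i/|\alpha_i|)$ are nonnegative, and their sum is at most $\log(2v_0)\le n\log p$. Hence there are integers $0\le k_i\le n^4\log p$ such that $b_i'=e^{\omega k_i}|\alpha_i|$ satisfies
$$
b_i'\le b_i\le e^\omega b_i' .
$$

Next we normalize the center. Let $T$ be the open box centered at $0$ with sides $\omega|\alpha_i|$. Its volume is at least $\omega^n$ and less than $1$, so it embeds in $\mathbb R^n/\Lambda$. For each $\alpha$, fix a maximal family of disjoint translates $x+T$ in this torus, and fix a representative in $\mathbb R^n$ of each center. The family has at most $\sqrt D\,n^{3n}$ members. By maximality, after a translation by an element of $\Lambda$, the center of $B$ differs from one of these points $x$ by at most $\omega|\alpha_i|\le\omega b_i$ in the $i$-th coordinate.

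Let $B^\pm$ be the open boxes with center $x$ and sides $e^{\pm6\omega}b_i'$. The inequalities
$$
\tfrac12e^{-6\omega}+\omega<\tfrac12,\qquad \tfrac12e^{5\omega}>\tfrac12+\omega
$$
give $B^-\subset B\subset B^+$. The volume estimates are immediate, and they show that $B^\pm$ are standard.

It remains to undo the normalizations. A map $x\mapsto\varepsilon x+z$, with $\varepsilon$ a unit and $z\in\Lambda$, induces a bijection of $V$ that depends only on $\varepsilon$ and $z$ modulo $p$. So at most $p^{2n}$ bijections arise. Let $\mathcal S$ consist of the images, under these bijections, of the sets $S(B^\pm)$ obtained above. Then
$$
\#\mathcal S\le 2\,p^{2n}(2\Delta)^n(1+n^4\log p)^n\sqrt D\,n^{3n}\le n^{8n}
$$
for large $n$. ∎

## §3. The Structure of $S(B)$

We now determine the size of $S(B)$ and bound its Fourier coefficients. It is essential for §5 that the prime $p$ should not grow with $n$.

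**Proposition 3.1.** *One can choose a prime $p\ge4\sqrt\Delta$ and a number $0<\sigma\le1$, depending only on $\Delta$, so that for every standard box $B$ and every character $\chi$ of $V$,*
$$
\Big|\sum_{v\in S(B)}\chi(v)-\mathbf 1_{\chi=1}\frac{|B|}{\sqrt D}\Big|\le e^{-\sigma n}\frac{|B|}{\sqrt D}.
$$

The proof combines Poisson summation with a dyadic decomposition, in the spirit of [11]. The thin pieces of the decomposition will be estimated by counting points directly.

Put $t_l=1-2^{-l-1}$ and $t_{-l}=1-t_l$ for $l\ge0$. For $l\in\mathbb Z$, let $\varphi_l$ be the tent function that equals $1$ at $t_l$, vanishes outside $(t_{l-1},t_{l+1})$, and is linear on each side of $t_l$. Then
$$
\sum_l\varphi_l=\mathbf 1_{(0,1)},\qquad\quad \varphi_l(t)>0\ \Longrightarrow\ \operatorname{dist}(t,\{0,1\})<2^{-|l|}.\tag{3.1}
$$
Up to translation and reflection, $\varphi_l/\int\varphi_l$ is the dilate by $2^{-|l|}$ of one of two fixed triangular probability densities. Let $G$ be the larger of the absolute values of their Fourier transforms. Then
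$$
|\widehat{\varphi_l}(t)|\le G(2^{-|l|}t)\int\varphi_l .
$$
The function $G$ is continuous and even, and $G(t)<1$ for $t\neq0$. Moreover $G(t)\le C_0(1+|t|)^{-2}$ for an absolute constant $C_0\ge1$.

The constants are chosen in the following order.

(i) $A$ is a positive integer with $\rho:=2e(A+1)2^{-A}\le1/(4\sqrt\Delta)$.

(ii) $\tau=1/(6\cdot2^A\Delta)$, and $0<\gamma\le1$ is such that
$$
G(t)\le(\tau/|t|)^\gamma\qquad(t\ne0).\tag{3.2}
$$
Such a $\gamma$ exists. Indeed, (3.2) is trivial for $|t|\le\tau$, and for large $|t|$ it holds for all $\gamma\le1$ by the decay of $G$. On the remaining compact range $\max G<1$, so it holds there for small $\gamma$.

(iii) $p$ is a prime with $q:=2\tau p\ge(24C_0)^4$. In particular $p/3\ge2^A$ and $p\ge4\sqrt\Delta$.

**Lemma 3.2.** *Let $\ell_1,\dots,\ell_n>0$ satisfy $\prod\ell_i\ge\big(p/(3\cdot2^A)\big)^n$, and let $Y$ be a coset of $\Lambda^*$ in $p^{-1}\Lambda^*$. Then*
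$$
\sum_{0\ne y\in Y}\ \prod_iG(\ell_iy_i)\le2^{-\gamma n}+4^{-n}.
$$

**Proof.** Consider the points $z=(\ell_iy_i)$ with $y\in Y$. By (2.1),
$$
\operatorname{Nm}z\ge(2\tau)^n\quad(z\ne0),\qquad\quad\operatorname{Nm}(z-z')\ge q^n\quad(z\ne z').
$$
Put $H(z)=\prod(1+|z_i|)$. Since $\operatorname{Nm}(z-z')\le H(z)H(z')$, at most one of the points has $H(z)<q^{n/2}$. If there is such a point and it is nonzero, then by (3.2) it contributes at most
$$
(\tau^n/\operatorname{Nm}z)^\gamma\le2^{-\gamma n}.
$$
Each of the other points contributes at most $C_0^nq^{-n/4}H(z)^{-3/2}$. As $q>1$, every cube of the integer grid contains at most one point $z$. Therefore
$$
\sum_zH(z)^{-3/2}\le\big(2\zeta(3/2)\big)^n\le6^n .
$$
Finally, $(6C_0q^{-1/4})^n\le4^{-n}$ by (iii). ∎

**Proof of Proposition 3.1.** Write $B=\prod(a_i,a_i+b_i)$. For $\nu\in\mathbb Z^n$ put $|\nu|=\sum|\nu_i|$ and
$$
\Phi_\nu(x)=\prod_i\varphi_{\nu_i}\Big(\frac{x_i-a_i}{b_i}\Big).
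$$
Then
$$
\mathbf 1_B=\sum_{|\nu|\le An}\Phi_\nu+R,\qquad R=\sum_{|\nu|>An}\Phi_\nu,\qquad 0\le R\le1 .
$$

We begin with $R$. If $|\nu|>An$, choose integers $0\le l_i\le|\nu_i|$ with $\sum l_i=An$. By (3.1), each point at which $\Phi_\nu>0$ lies in a subbox of $B$ that shares a vertex with $B$ and has sides $2^{-l_i}b_i$. The total number of such corner boxes is at most
$$
2^n\binom{(A+1)n}{n}\le\big(2e(A+1)\big)^n,
$$
and each has volume $2^{-An}|B|\ge1$. So (2.2) and (i) give
$$
\int R\le\rho^n|B|\le4^{-n}|B|,\qquad\quad\sum_{x\in\Lambda}R(x)\le2\rho^n|B|\le2\cdot4^{-n}\frac{|B|}{\sqrt D}.\tag{3.3}
$$

Now let $|\nu|\le An$. Write $\chi(x)=e^{-2\pi i\langle y_0,x\rangle}$ with $y_0\in p^{-1}\Lambda^*$. Thus $\chi=1$ exactly when $y_0\in\Lambda^*$. The numbers $\ell_i=2^{-|\nu_i|}b_i$ satisfy the hypothesis of Lemma 3.2, and
$$
|\widehat{\Phi_\nu}(y)|\le\prod_i G(\ell_iy_i)\int\Phi_\nu .
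$$
Since $\Phi_\nu$ is continuous with compact support, and the dual series converges absolutely, Poisson summation gives
$$
\sum_{x\in\Lambda}\Phi_\nu(x)\chi(x)=\frac1{\sqrt D}\sum_{y\in y_0+\Lambda^*}\widehat{\Phi_\nu}(y)
=\frac{\int\Phi_\nu}{\sqrt D}\,(\mathbf 1_{\chi=1}+\epsilon_\nu),
$$
where $|\epsilon_\nu|\le2^{-\gamma n}+4^{-n}$. Sum over $\nu$ and use (3.3). The total error is at most
$$
(2^{-\gamma n}+4\cdot4^{-n})\,|B|/\sqrt D,
$$
which proves the proposition. ∎

The *density* and the *bias* of a nonempty set $S\subset V$ are
$$
\delta(S)=\frac{\#S}{\#V},\qquad\beta(S)=\max_{\chi\ne1}\frac1{\#S}\Big|\sum_{v\in S}\chi(v)\Big|.
$$
For standard $B$, Proposition 3.1 gives $\delta(S(B))\le2\cdot2^{-n}$ and $\beta(S(B))\le2e^{-\sigma n}$. We record the consequence that will be used.

**Corollary 3.3.** *There is a number $0<\theta\le1$, depending only on $\Delta$, such that every standard box $B$ satisfies*
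$$
\delta(S(B))+\beta(S(B))\le p^{-\theta n}.
$$

## §4. Analysis of a Random Subspace

Here we show that a random subspace meets a sparse set of small bias in nearly the expected number of points, with overwhelming probability. No number theory is involved.

Let $p$ be any prime, $V$ a vector space of dimension $n$ over $\mathbb F_p$, and $0<\theta\le1$. Let $S\subset V$ be a nonempty set whose density $\delta$ and bias $\beta$ satisfy
$$
\delta+\beta\le p^{-\theta n}.
$$
Let $u_1,\dots,u_r$ be independent and uniform in $V$. For $a\in\mathbb F_p^r$ write $a\cdot u=\sum a_lu_l$, and put
$$
X=\#\{a\ne0:a\cdot u\in S\},\qquad\mu=\mathbb EX=\delta(p^r-1),\qquad Q=p^{2\lceil4/\theta\rceil}.
$$

**Theorem 4.1.** *Let $k$ be a positive even integer with $k\le\theta n/12$, and suppose that $\mu\ge2Qk$. Then*
$$
\mathbb E\Big(\frac X\mu-1\Big)^k\le p^{-\theta nk/2}+4^{k+1}\Big(\frac{Qk}{\mu}\Big)^{\theta k/2}.
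$$

The moment will be expanded as a sum over $k$-tuples of vectors $a$. Tuples with few linear relations are controlled by the bias. For tuples with many relations we need to know that the span of random points of $S$ contains few other points of $S$. This requires two lemmas. The first is a version of the chain lemma of [3], and we include a proof.

**Lemma 4.2.** *Let $m,d\ge1$, and let $\mathcal C\subset\mathbb F_p^m$ have more than $p^{2d-1}m$ elements. Then there are $c_0,c_1,\dots,c_d\in\mathcal C$ and disjoint two-element sets $P_1,\dots,P_d\subset\{1,\dots,m\}$ such that, for $1\le t\le d$, the vector $c_t-c_0$ vanishes on $P_s$ for all $s<t$ and is nonzero at both places of $P_t$.*

**Proof.** Let $\mathcal C'\subset\mathbb F_p^m$ be any set with more than $pm$ elements. For each place $i$, let $e_i$ be a most frequent value of the $i$-th coordinate on $\mathcal C'$.

If for every $i$ at most $p-1$ elements differed from $e_i$ at $i$, we would have $\#\mathcal C'\le1+m(p-1)\le pm$. So for some $i$ at least $p$ elements do. Two of these must differ from each other at a place $i'\ne i$.

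Among the elements of $\mathcal C'$ whose $i$-th coordinate is $e_i$, let $e'$ be a most frequent value of the $i'$-th coordinate. At least $\#\mathcal C'/p^2$ elements then take the values $(e_i,e')$ on $\{i,i'\}$. One of the two elements found above differs from $(e_i,e')$ at both places.

Apply this step $d$ times, starting from $\mathcal C_0=\mathcal C$. We obtain nonempty sets $\mathcal C_0\supset\mathcal C_1\supset\dots\supset\mathcal C_d$, pairs $P_t$, and elements $c_t\in\mathcal C_{t-1}$. The elements of $\mathcal C_t$ all agree on $P_t$, and $c_t$ differs from them at both places of $P_t$. Neither coordinate in $P_t$ is constant on $\mathcal C_{t-1}$, so $P_t$ is disjoint from the earlier pairs. Take any $c_0\in\mathcal C_d$. ∎

Put
$$
w=\tfrac12\big(1+\delta^{-1}\mathbf 1_S\big).
$$
This is a probability density with respect to the uniform measure on $V$, and $w\le1/\delta$.

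**Lemma 4.3.** *Let $1\le m\le k\le\theta n/12$. Let $x_1,\dots,x_m$ be independent with density $w$, and put*
$$
Z=\#\{c\in\mathbb F_p^m:c\cdot x\in S\}.
$$
*Then $\mathbb E(Z+1)^j\le2(Qk)^j$ for $0\le j\le k$.*

**Proof.** Let $x,x'$ be independent with density $w$, let $z\in V$, and let $a,b\in\mathbb F_p^\times$. Expand $\mathbf 1_S$ in characters. The trivial character has coefficient $\delta$, and the others have coefficients of absolute value at most $\delta\beta$. By Cauchy–Schwarz and Parseval,
$$
\sum_\chi|\mathbb E\chi(ax)|\,|\mathbb E\chi(bx')|\le\frac1{\#V}\sum_vw(v)^2\le\frac1\delta .
$$
Hence
$$
\mathbb P(z+ax+bx'\in S)\le\delta+\beta\le p^{-\theta n}.\tag{4.1}
$$

Fix vectors $c_0,\dots,c_d$ that admit pairs $P_1,\dots,P_d$ as in Lemma 4.2, and fix $z\in V$. Reveal first the $x_i$ with $i$ outside all the pairs, and then those indexed by $P_d,P_{d-1},\dots,P_1$, in this order. When the turn of $P_t$ comes, the form $(c_t-c_0)\cdot x$ involves, apart from variables already revealed, exactly the two variables indexed by $P_t$. So (4.1) gives
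$$
\mathbb P\big(z+(c_t-c_0)\cdot x\in S\ \text{ for }1\le t\le d\big)\le p^{-\theta nd}.
$$
If all the $c_t\cdot x$ lie in $S$, then this event occurs for $z=c_0\cdot x$. There are $p^n$ choices of $z$, and at most $p^{k(d+1)}$ choices of $c_0,\dots,c_d$. Lemma 4.2 therefore yields
$$
\mathbb P(Z>p^{2d-1}k)\le p^{\,n+k(d+1)-\theta nd}\qquad(d\ge1).
$$

Let $d_0=\lceil4/\theta\rceil$. If $Z\le p^{2d_0-1}k$, then $Z+1\le Qk$. For $d\ge d_0$, the range $p^{2d-1}k<Z\le p^{2d+1}k$ contributes to $\mathbb E(Z+1)^j$ at most
$$
(p^{2d+2}k)^j\,p^{\,n+k(d+1)-\theta nd}\le k^jp^{\,6kd+n-\theta nd}\le k^jp^{-\theta nd/4}\le k^j2^{-d}.
$$
Here we used $6k\le\theta n/2$, $n\le\theta nd/4$ and $\theta n\ge12$. Summing over $d$ completes the proof. ∎

**Proof of Theorem 4.1.** Put $h=\delta^{-1}\mathbf 1_S-1$. Then
$$
\mathbb E\Big(\frac X\mu-1\Big)^k=(p^r-1)^{-k}\sum_{a_1,\dots,a_k\ne0}I(a_1,\dots,a_k),\qquad I=\mathbb E\prod_{i=1}^kh(a_i\cdot u).
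$$
Sort the tuples by their rank $m=k-j$. Note that $m\ge1$.

*Case $j\le\theta k/2$.* Expand each factor $h$ in characters, indexed by linear forms $\xi_i$ on $V$. Every Fourier coefficient of $h$ has absolute value at most $\beta$. A term survives the expectation only if
$$
\sum_ia_{il}\,\xi_i=0\qquad(1\le l\le r).
$$
This system has $p^{nj}$ solutions. So
$$
|I|\le p^{nj}\beta^k\le p^{-\theta nk/2},
$$
and these tuples together contribute at most $p^{-\theta nk/2}$ to the moment.

*Case $j>\theta k/2$.* Here we use $|h|\le2w$. A tuple of rank $m$ is specified by three choices:

- $m$ positions that carry a basis of its span, in at most $2^k$ ways;
- the vectors in those positions, in at most $(p^r-1)^m$ ways;
- a coefficient vector $c\in\mathbb F_p^m$ for each of the other $j$ positions.

The images of the basis vectors under $a\mapsto a\cdot u$ are independent and uniform in $V$. Their $m$ factors $w$ turn them into independent points $x_1,\dots,x_m$ with density $w$. Summing over the coefficient vectors, we see that the tuples of rank $m$ contribute at most
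$$
4^k(p^r-1)^{-j}\ \mathbb E\Big(\sum_{c\in\mathbb F_p^m}w(c\cdot x)\Big)^j .
$$
Since $\delta p^m\le1$,
$$
\sum_cw(c\cdot x)=\tfrac12(p^m+Z/\delta)\le(Z+1)/\delta .
$$
By Lemma 4.3 the contribution is at most $2\cdot4^k(Qk/\mu)^j$. As $Qk/\mu\le1/2$, the sum over $j>\theta k/2$ is at most $4^{k+1}(Qk/\mu)^{\theta k/2}$. ∎

## §5. Passage to the Lattice

It remains to choose one subspace that serves for all boxes. We return to the notation of §§2–3, with $p$ and $\theta$ as fixed there.

Choose a constant $M$ with
$$
(M-2)\,\theta/2\ge4+240/\theta,
$$
and put $k=2\lfloor\theta n/24\rfloor$. For large $n$ we have $\theta n/24\le k\le\theta n/12$. Let $r$ be the least integer with
$$
p^r\ge n^M\,\frac{p^n\sqrt D}{v_0}=\tfrac12\,n^M3^n\sqrt D .
$$
Since $p\ge4\sqrt\Delta$, we have $r\le n-2$ for large $n$. Put $\mathcal D=p^{n-r}\sqrt D$. Then
$$
n^M\le v_0/\mathcal D<p\,n^M .\tag{5.1}
$$

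Let $B'$ be a standard box, and apply §4 to $S=S(B')$, as Corollary 3.3 permits. By Proposition 3.1,
$$
\mu=\big(1+O(e^{-\sigma n})\big)\frac{|B'|}{\mathcal D}\ge\frac{n^M}3 .\tag{5.2}
$$
In particular $Qk/\mu\le n^{2-M}\le 1/2$. Theorem 4.1 and Markov's inequality give
$$
\mathbb P\big(|X-\mu|>n^{-2}\mu\big)\le\big(n^2p^{-\theta n/2}\big)^k+4^{k+1}n^{2k-(M-2)\theta k/2}.
$$
For large $n$, each term on the right is at most $n^{-240k/\theta}\le n^{-10n}$.

The family $\mathcal S$ of Proposition 2.1 has at most $n^{8n}$ members. The probability that $u_1,\dots,u_r$ are linearly dependent is less than $p^{r-n}\le1/4$. We can therefore fix linearly independent $u_1,\dots,u_r$ such that
$$
|X-\mu|\le n^{-2}\mu\qquad\text{for every }S\in\mathcal S .
$$
Let $U$ be their span, and let $L$ be the inverse image of $U$ in $\Lambda$. Then $\det L=\mathcal D$.

If $B'$ is standard and $S(B')\in\mathcal S$, then $\#(L\cap B')=\#(U\cap S(B'))$, which equals $X$ or $X+1$. So (5.2) gives
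$$
\#(L\cap B')=\big(1+O(n^{-2})\big)\frac{|B'|}{\det L}.
$$
By Proposition 2.1, the same formula holds for every box $B$ with $v_0\le|B|\le2v_0$. Any box with $|B|\ge v_0$ is the disjoint union of $\lfloor|B|/v_0\rfloor$ slabs of equal volume, and this volume lies in $[v_0,2v_0]$. The formula thus holds for all boxes of volume at least $v_0$. By (5.1), $v_0\le n^{M+1}\det L$ for large $n$.

We have proved the following.

**Theorem 5.1.** *For every $\Delta\ge1$ there is a constant $C$ with the following property. Let $K$ be a totally real field of degree $n\ge C$ and discriminant at most $\Delta^n$. Then its ring of integers, embedded in $\mathbb R^n$, has a sublattice $L$ of finite index such that*
$$
\Big|\#(L\cap B)-\frac{|B|}{\det L}\Big|\le\frac1n\cdot\frac{|B|}{\det L}
$$
*for every box $B$ with $|B|\ge n^C\det L$.*

**Proof of the Theorem of §1.** Martinet [7] constructed a totally real field $K_0$, of degree a power of two and root discriminant less than $1059$, whose Hilbert $2$-class field tower is infinite. The fields in this tower are totally real and have the same root discriminant as $K_0$. Its Galois group over $K_0$ is an infinite pro-$2$ group, so every sufficiently large power of two occurs as the degree of such a field.

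Given $m$, choose a prime $\ell\equiv1\pmod{2m}$ that is unramified in $K_0$. Let $F$ be the subfield of degree $m$ of $\mathbb Q(\cos(2\pi/\ell))$. Its discriminant is prime to those of the fields in the tower. The composita with $F$ are therefore totally real, have degrees $m\cdot2^j$ for all large $j$, and have root discriminant bounded in terms of $m$. Apply Theorem 5.1 and rescale $L$ to determinant one. ∎

We end with two consequences that hold in every dimension. The first concerns point sets that need not be lattices.

**Corollary 5.2.** *There is an absolute constant $C$ such that for every $n\ge2$ there is a set $\Pi\subset\mathbb R^n$ with*
$$
\big|\,\#(\Pi\cap B)-|B|\,\big|\le|B|/n
$$
*for every box $B$ of volume at least $n^C$.*

**Proof.** Let $N$ be the least power of two that is at least $n$ and to which the Theorem of §1 applies, so that $N=O(n)$. Let $L\subset\mathbb R^N$ be the lattice constructed above, and let $\Pi$ be the projection to $\mathbb R^n$ of $L\cap(\mathbb R^n\times[0,1)^{N-n})$. The projection is injective on $L$ by (2.1). Now apply the Theorem to the boxes $B\times[0,1)^{N-n}$. ∎

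The second concerns Mordell's constant. For a lattice $L\subset\mathbb R^n$, let $\kappa(L)$ be the supremum of $|B|/(2^n\det L)$ over the open boxes $B$ centered at $0$ with $B\cap L=\{0\}$. Put $\kappa_n=\inf_L\kappa(L)$. Minkowski's theorem says that $\kappa(L)\le1$. For background and lower bounds, see Shapira and Weiss [9].

**Corollary 5.3.** *There is an absolute constant $C$ such that*
$$
\kappa_n\le2^{-n}\exp(C\log^2n)\qquad(n\ge2).
$$
*If $n\ge2$ is a power of two, then $\kappa_n\le2^{-n}n^C$.*

**Proof.** For large powers of two, the Theorem of §1 shows that a box containing only one lattice point has volume less than $n^C$. The finitely many remaining powers of two are absorbed in the constant, since $\kappa_n\le1$.

If a centered box meets $L_1\times L_2$ only in $0$, then its two factors meet $L_1$ and $L_2$ only in $0$. Hence $\kappa_{n_1+n_2}\le\kappa_{n_1}\kappa_{n_2}$. Apply this to the binary expansion of $n$, which has at most $1+\log_2n$ terms. ∎

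## REFERENCES

Bukh, B., and Chao, T.-W.:

[1] Empty axis-parallel boxes, *Int. Math. Res. Not.* (2022); arXiv:2009.05820.

Campello, A., Ling, C., and Belfiore, J.-C.:

[2] Universal lattice codes for MIMO channels, *IEEE Trans. Inform. Theory* **64** (2018).

Guruswami, V., Håstad, J., and Kopparty, S.:

[3] On the list-decodability of random linear codes, *IEEE Trans. Inform. Theory* **57** (2011); arXiv:1001.1386.

Lachmann, T., and Wiart, J.:

[4] On the area of empty axis-parallel rectangles amidst 2-dimensional lattice points, arXiv:2109.11222.

Lund, B.:

[5] Two-sided linear hashing and quadratic density bounds for smooth lattice coverings, arXiv:2609.20351.

Luzzi, L., and Vehkalahti, R.:

[6] Almost universal codes achieving ergodic MIMO capacity within a constant gap, *IEEE Trans. Inform. Theory* **63** (2017).

Martinet, J.:

[7] Tours de corps de classes et estimations de discriminants, *Invent. Math.* **44** (1978), 65–73.

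Ordentlich, O., Regev, O., and Weiss, B.:

[8-(a)] New bounds on the density of lattice coverings, *J. Amer. Math. Soc.* **35** (2022), 295–308.

[8-(b)] Bounds on the density of smooth lattice coverings, preprint (2023).

Shapira, U., and Weiss, B.:

[9] Stable lattices and the diagonal group, *J. Eur. Math. Soc.* **18** (2016).

Simmons, D., and Solomon, Y.:

[10] A Danzer set for axis parallel boxes, *Proc. Amer. Math. Soc.* **144** (2016); arXiv:1409.0926.

Skriganov, M. M.:

[11] Constructions of uniform distributions in terms of geometry of numbers, *Algebra i Analiz* **6** (1994), 200–230.

Temlyakov, V. N.:

[12] Dispersion of the Fibonacci and the Frolov point sets, arXiv:1709.08158.

Ullrich, M.:

[13] A note on the dispersion of admissible lattices, *Discrete Appl. Math.* **257** (2019), 385–387.

Other:

[14] A phase diagram for inverse dispersion, arXiv:2612.14836.
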